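# Optimal design for linear models with correlated observations in several dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine asymptotically optimal exact designs for best linear unbiased estimation in linear models on a region in $\mathbb R^d$, $d\ge2$, whose errors form a random field of Matérn type. The regression functions are arbitrary smooth functions, and the criterion is any monotone differentiable function of the covariance matrix. The nonconvex $N$-point problem converges to a convex problem for measures on the boundary of the region, which we solve in closed form. Except in degenerate cases, optimal designs put all but $o(N)$ observations next to the boundary. Their excess variance is asymptotic to a multiple of $N^{-1/(d-1)}$ whatever the smoothness of the field, while regular grids achieve at best $N^{-1/d}$. The degenerate case does not occur for $D$-optimality in models with an intercept, stationary errors and a smooth boundary. Explicit designs are given for balls and ellipsoids.

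*Key words:* optimal design, correlated observations, Matérn field, infill asymptotics, Wiener–Hopf equation.

## 1. Introduction

Suppose that a response follows the linear model

$$y(x)=\theta_1f_1(x)+\dots+\theta_mf_m(x)+\varepsilon(x),\qquad x\in\mathcal X\subset\mathbb R^d, \tag{1.1}$$

where $\varepsilon$ is a centered random field with covariance kernel $K$. An exact design is a set $T$ of $N$ points of $\mathcal X$. We write $D(T)$ for the covariance matrix of the best linear unbiased estimator (BLUE) of $\theta$ based on $T$, and we wish to minimize a criterion $\Phi(D(T))$. For correlated observations the information is not additive over the design points, and this problem is not convex.

On an interval, Sacks and Ylvisaker (1966, 1968, 1970) obtained an asymptotic solution for kernels resembling those of Brownian motion and its integrals; see Ritter (2000). Dette, Pepelyshev and Zhigljavsky (2013) studied ordinary least squares. They gave a necessary condition for optimality and found universally optimal designs, among them arcsine laws, when the regression functions are eigenfunctions of the kernel. Dette, Pepelyshev and Zhigljavsky (2016, 2019) and Dette, Konstantinou and Zhigljavsky (2017) then turned to the BLUE, with explicit results on an interval for Markov and related processes.

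Much less is known for $d\ge2$, the setting of spatial statistics. Ylvisaker (1975) and Stein (1995) studied the prediction of integrals $\int v\,\varepsilon\,dx$. This corresponds to regression functions $f=\int K(\cdot,u)v(u)\,du$ with a function $v$, a class which, as we shall see, usually excludes even $f=1$. Pázman, Hainy and Müller (2022) gave a convex relaxation on finite design spaces, which bounds the efficiency of a design. To our knowledge, neither the optimal rate nor the limiting distribution of optimal designs was known for the estimation of a constant mean in a planar Matérn field.

We solve the asymptotic problem for all $d\ge2$. Let $D_\infty$ be the covariance matrix of the BLUE based on the whole field, and let $\sigma$ be the surface measure on $\partial\mathcal X$. We prove that

$$\inf_{\#T=N}\Phi(D(T))=\Phi(D_\infty)+\kappa\Big(\int_{\partial\mathcal X}\varphi^{(d-1)/d}\,d\sigma\Big)^{d/(d-1)}N^{-1/(d-1)}+o(N^{-1/(d-1)}).$$

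Here $\kappa>0$ depends only on $d$ and the smoothness of the field, and $\varphi$ is a quadratic form in the boundary singularity of the continuous BLUE. If $\varphi\not\equiv0$, optimal designs converge to the probability measure on $\partial\mathcal X$ with density proportional to $\varphi^{(d-1)/d}$. In the plane, a regular grid then needs at least a multiple of $N^2$ points to match $N$ well-placed ones.

Several ideas come from other fields. Johnson (2001) showed that the boundary limits the accuracy of spline interpolation, and Hangelbroek (2008) improved the order by adding nodes near the boundary. These results concern orders of approximation, not optimal nodes. The boundary singularity is described by the theory of Grubb (2015); for the exponential kernel see also Meckes (2015) and Gimperlein, Goffeng and Louca (2022). Corners are handled by the difference quotients of Savaré (1998). The passage from a self-similar cell problem to a limiting density follows the pattern of Zador (1982) and Buttazzo, Santambrogio and Varchon (2006).

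Section 2 introduces the assumptions and the boundary coefficient. Section 3 contains the main results, and Section 4 treats particular models. Section 5 lists what remains open. The analytic lemmas are proved in the Appendix.

## 2. Preliminaries

### 2.1. Design spaces and covariance kernels

Throughout, $d\ge2$, $s>d/2$ and

$$\beta=1/(d-1).$$

The letter $C$ denotes positive constants that may change from line to line.

The design space $\mathcal X$ is the closure of a bounded Lipschitz domain $\Omega$. We assume that its boundary is $C^\infty$ on a relatively open set $\mathcal S\subset\partial\mathcal X$ of full $\sigma$-measure. Smooth regions, cubes and convex polytopes are admissible. Let $\rho$ be the signed distance to $\partial\mathcal X$, positive in $\Omega$. The functions $f_i$ belong to $C^\infty(\mathbb R^d)$ and are linearly independent on $\mathcal X$.

Let $V$ be the space of real distributions in the Sobolev space $H^{-s}(\mathbb R^d)$ with support in $\mathcal X$. We make two assumptions on the kernel.

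**(K1)** $K$ is the symmetric kernel of a classical pseudodifferential operator $\mathcal K$ with symbol $\sum_{j\ge0}k_j(x,\omega)$. Here $k_j$ is homogeneous of degree $-2s-j$ in $\omega$, $k_0=|\omega|^{-2s}$, and $k_j(x,-\omega)=(-1)^jk_j(x,\omega)$.

**(K2)** $\langle u,\mathcal Ku\rangle\ge C^{-1}\|u\|_{H^{-s}}^2$ for all $u\in V$.

A constant factor in $K$ does not affect the designs. Up to such a factor, the assumptions hold in the following cases.

* Matérn kernels of any smoothness $\nu=s-d/2>0$, with spectral density $(\omega_0^2+|\omega|^2)^{-s}$. The exponential kernel is the case $\nu=1/2$.
* The kernels $\gamma-|x-x'|^{2\nu}$ with $0<\nu<1$, $s=\nu+d/2$ and $\gamma$ large. On distributions of total mass zero the form in (K2) is a positive multiple of $\int|\hat u|^2|\omega|^{-2s}d\omega$, and $\gamma$ controls the remaining direction.

Geometric anisotropy and smooth deformations of space reduce to these cases by a change of design space. A smooth nonconstant variance is removed by dividing $y$ by the standard deviation.

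### 2.2. The covariance matrix of the BLUE

We equip $V$ with the inner product $(u,u')=\langle u,\mathcal Ku'\rangle$. Its norm $\|\cdot\|$ is equivalent to that of $H^{-s}$. Since $s>d/2$, the map $x\mapsto\delta_x$ is continuous from $\mathcal X$ to $V$, and $(u,\delta_x)=\mathcal Ku(x)$.

The set $C_c^\infty(\Omega)$ is dense in $V$ [McLean (2000), Theorem 3.29]. Hence $\mathcal Ku=0$ on $\mathcal X$ implies $u=0$, and the $\delta_x$ span a dense subspace of $V$.

Define $v_i\in V$ by $(u,v_i)=\langle u,f_i\rangle$ for all $u\in V$. Equivalently, $v=(v_1,\dots,v_m)^T$ solves the Wiener–Hopf equation

$$\mathcal Kv=f\quad\text{on }\mathcal X. \tag{2.1}$$

Put $M_\infty=((v_i,v_j))_{i,j}$ and $D_\infty=M_\infty^{-1}$. The information matrix $M(T)=D(T)^{-1}$ is the Gram matrix of the projections of the $v_i$ onto $\operatorname{span}\{\delta_x:x\in T\}$ [Parzen (1961)]. The *information loss* $L(T)=M_\infty-M(T)$ therefore satisfies

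$$c^TL(T)c=\min_{\operatorname{supp}\mu\subset T}\|c^Tv-\mu\|^2,\qquad c\in\mathbb R^m, \tag{2.2}$$

where $\mu$ is a signed measure. In particular, adding points to $T$ can only decrease $L(T)$ and $D(T)$.

### 2.3. The boundary coefficient

Let

$$w(t)=t_+^{-s}/\Gamma(1-s),$$

understood by analytic continuation in $s$. This is the derivative of order $s$ of the Heaviside function, and it equals $\delta^{(s-1)}$ for integer $s$. It is homogeneous of degree $-s$. It lies locally in $H^{-s+\tau}$ exactly when $\tau<1/2$.

**Lemma 2.1.** *The distribution $v$ is smooth in $\Omega$. In a neighborhood of each point of $\mathcal S$,*

$$v=a\,w(\rho)+r, \tag{2.3}$$

*where $a$ is a smooth $\mathbb R^m$-valued function, and $r$ vanishes outside $\mathcal X$ and lies locally in $H^{-s+\tau}$ for all $\tau<3/2$.*

The restriction $b=a|_{\mathcal S}$ is uniquely determined, because $a\,w(\rho)\notin H^{-s+1/2}$ near a boundary point where $a\ne0$. We call $b$ the *boundary coefficient*. For noninteger $s$ it is the limit of $\Gamma(1-s)\rho^sv$ at the boundary. It depends linearly on $f$, and it vanishes if $v$ is a square integrable function.

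## 3. Characterizations of optimal designs

### 3.1. The limiting design problem

For $u\in V$ define

$$E_n(u)=\inf\{\|u-\mu\|^2:\ \mu\text{ has at most }n\text{ atoms, all in }\mathcal X\},\qquad \mathcal C(u)=\limsup_{n\to\infty}n^\beta E_n(u).$$

The triangle inequality gives

$$E_{n+n'}(u+u')^{1/2}\le E_n(u)^{1/2}+E_{n'}(u')^{1/2}. \tag{3.1}$$

In particular, $\mathcal C(u+u')=\mathcal C(u)$ if $\mathcal C(u')=0$.

The constant $\kappa$ comes from a flat model. Let $Z=(\mathbb R/\mathbb Z)^{d-1}\times\mathbb R$, with points $(y,t)$, and let $Z_+=\{0\le t\le1\}$. We use the notation introduced for $\mathcal X$ also for $Z_+$, with $\mathcal K=(1-\Delta)^{-s}$, with $\rho=t$, and with the face $\{t=0\}$ in the role of $\partial\mathcal X$. Fix $\chi_*\in C_c^\infty(-1,1)$ with $0\le\chi_*\le1$ and $\chi_*=1$ on $[-\frac12,\frac12]$. Put

$$w_0(y,t)=\chi_*(t)w(t),\qquad\kappa=\kappa(s,d)=\lim_{n\to\infty}n^\beta E_n(w_0).$$

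By Lemmas 3.2 and 3.3 below, the limit exists, is positive and finite, and does not depend on $\chi_*$.

For a finite measure $\xi$ on $\mathcal X$, let $p$ be the density of its absolutely continuous part with respect to $\sigma$. Mass in the interior does not contribute to $p$. We use the convention $0\cdot\infty=0$, and we write $\xi_N=N^{-1}\sum_{x\in T_N}\delta_x$.

**Theorem 3.1.**

(a) *Let $T_N\subset\mathcal X$ be finite sets such that $\xi_N$ converges weakly to a finite measure $\xi$. Then, for every $c\in\mathbb R^m$,*

$$\liminf_{N\to\infty}N^\beta c^TL(T_N)c\ \ge\ \kappa\int(c^Tb)^2p^{-\beta}\,d\sigma .$$

(b) *Let $\xi$ be a probability measure with $I(\xi)=\int|b|^2p^{-\beta}d\sigma<\infty$. Then there are $N$-point designs $T_N$ such that $\xi_N\to\xi$ weakly and*

$$N^\beta L(T_N)\ \longrightarrow\ \Lambda(\xi):=\kappa\int bb^Tp^{-\beta}\,d\sigma .$$

The map $\xi\mapsto\Lambda(\xi)$ is convex in the Loewner ordering, so the limiting design problem is convex.

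The proof uses local coordinates and three lemmas. For $x_0\in\mathcal S$, parametrize $\mathcal S$ by a smooth map $\pi$ with $\pi(0)=x_0$ whose differential at $0$ is an isometry. With $\mathbf n$ the inner normal and $\ell>0$ small, set

$$\Psi(y,t)=\pi(\ell y)+\ell t\,\mathbf n(\pi(\ell y)),\qquad |y_j|\le\tfrac12,\ |t|\le1 .$$

We call the image $B_\ell$ of $\Psi$ a *box* and its part $P_\ell=\Psi(\{t=0\})$ a *patch*. The interior of the box is identified with an open subset of $Z$. The operator $\mathcal Tu=\ell^s\,u\circ\Psi$ maps $w(\rho)$ to $w(t)$ and atoms to atoms. The symbol $o_\ell(1)$ denotes a quantity that tends to zero with $\ell$, for fixed $x_0$.

**Lemma 3.1.** *Let $e_N\to0$ weakly in $V$.*

(a) *Along a subsequence there is a finite measure $\mathfrak m$ on $\mathcal X$ with $\|\chi e_N\|^2\to\int\chi^2d\mathfrak m$ for all smooth $\chi$. In particular, $\limsup\|\chi e_N\|\le\sup|\chi|\cdot\limsup\|e_N\|$.*

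(b) *If also $e_N'\to0$ weakly, and the two sequences are supported in disjoint compact sets, then $(e_N,e_N')\to0$.*

(c) *If the $e_N$ are supported in a compact subset of the interior of $B_\ell$, then*

$$\limsup_N\big|\,\ell^d\|\mathcal Te_N\|^2-\|e_N\|^2\big|\le o_\ell(1)\limsup_N\|e_N\|^2 .$$

*Parts (a) and (b) also hold on $Z_+$.*

**Lemma 3.2.**

(a) *If $u\in V\cap H^{-s+\tau}$ with $\tau>1$, then $\mathcal C(u)=0$.*

(b) *For every smooth $\chi$ with $0\le\chi\le1$, we have $\mathcal C(\chi v_i)\le C\,\sigma(\partial\mathcal X\cap\operatorname{supp}\chi)^\beta$, where $C$ does not depend on $\chi$.*

*Both parts also hold on $Z_+$, with $w_0$ in place of $v_i$.*

**Lemma 3.3.** *The limit defining $\kappa$ exists, and $0<\kappa<\infty$. There are measures $\mu_n$ with at most $n$ atoms in $Z_+$ such that $n^\beta\|w_0-\mu_n\|^2\to\kappa$ and $n^{\beta/2}(w_0-\mu_n)\to0$ weakly.*

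We shall also use the following observation.

**(W)** Suppose that every $x\in\mathcal X$ is a limit of points $x_N\in T_N$. This can always be arranged by adding $o(N)$ points. Then any bounded sequence $e_N\in V$ with $e_N\perp\delta_x$ for all $x\in T_N$ tends weakly to zero.

Indeed, $\delta_{x_N}\to\delta_x$ in norm, so a weak limit is orthogonal to every $\delta_x$. The same holds on $Z_+$.

*Proof of Theorem 3.1(a).* Write $v,a,b,r$ for $c^Tv,c^Ta,c^Tb,c^Tr$. We may assume that the lower limit is finite and is attained along the sequence. Add $o(N)$ points as in (W); this does not change $\xi$ and does not increase the loss.

Let $\mu_N$ attain the minimum in (2.2). Then $e_N=N^{\beta/2}(v-\mu_N)$ tends weakly to zero. Let $\mathfrak m$ be given by Lemma 3.1(a). Its total mass is at most the lower limit, so it suffices to prove

$$\frac{d\mathfrak m}{d\sigma}\ge\kappa\,b^2p^{-\beta}\qquad\sigma\text{-almost everywhere}. \tag{3.2}$$

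Fix $x_0\in\mathcal S$ with $b(x_0)\ne0$, and take $\ell$ so small that $a\ne0$ on $B_\ell$. Let $\chi=\chi_0(y)\chi_*(t)$, where $0\le\chi_0\le1$ is smooth and supported in the open unit cell. By (2.3),

$$N^{-\beta/2}\,\mathcal T(\chi e_N/a)=\chi_0w_0+\tilde r-\tilde\mu_N .$$

Here $\mathcal C(\tilde r)=0$ by Lemma 3.2(a), and $\tilde\mu_N$ has at most $N(\xi(B_\ell)+o(1))$ atoms, all in $Z_+$. Thus

$$w_0-\tilde\mu_N=N^{-\beta/2}\,\mathcal T(\chi e_N/a)+u,\qquad u=(1-\chi_0)w_0-\tilde r .$$

Fix $\eta>0$ and approximate $u$ with $\lfloor\eta N\rfloor$ further atoms. The definition of $\kappa$ and Lemma 3.1(a), (c) give

$$\Big(\frac{\kappa}{(\xi(B_\ell)+\eta)^{\beta}}\Big)^{1/2}\le\Big((1+o_\ell(1))\frac{\mathfrak m(B_\ell)}{\ell^{d}\,b(x_0)^2}\Big)^{1/2}+\big(\eta^{-\beta}\mathcal C(u)\big)^{1/2}.$$

By Lemma 3.2(b), $\mathcal C(u)$ is arbitrarily small if $\chi_0=1$ on most of the cell. We may therefore drop the last term and then let $\eta\to0$. Since $d=(d-1)(1+\beta)$, we obtain

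$$\frac{\mathfrak m(B_\ell)}{\ell^{d-1}}\ge(1-o_\ell(1))\,\kappa\,b(x_0)^2\Big(\frac{\xi(B_\ell)}{\ell^{d-1}}\Big)^{-\beta}.$$

By the Lebesgue–Besicovitch differentiation theorem, for $\sigma$-almost every $x_0$ the two quotients tend to $d\mathfrak m/d\sigma(x_0)$ and $p(x_0)$ as $\ell\to0$. This proves (3.2). ∎

*Proof of Theorem 3.1(b).* It suffices to find designs with $\xi_N\to\xi$ and

$$\limsup N^\beta\operatorname{tr}L(T_N)\le\kappa I(\xi). \tag{3.3}$$

Indeed, by part (a) every limit point of $N^\beta L(T_N)$ dominates $\Lambda(\xi)$, and (3.3) then forces equality.

We use a diagonal argument twice. First, by mixing $\xi$ with a small multiple of $\sigma$, we may assume that $p$ is bounded away from zero. Second, it is enough to achieve (3.3), and the convergence of $\xi_N$ in the bounded Lipschitz metric, up to errors that vanish with a parameter $\eta>0$.

Let $\eta'>0$ be chosen later. By Vitali's covering theorem, there are finitely many disjoint patches $P_\alpha$, of sizes $\ell_\alpha$, that cover $\partial\mathcal X$ up to measure $\eta'$. We take them so small that, on each box $B_\alpha$:

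* the expansion (2.3) holds, with terms $a^\alpha$ and $r^\alpha$;
* the diameter and the quantity $o_\ell(1)$ of Lemma 3.1(c) are less than $\eta$;
* $\ell_\alpha^d\le(1+\eta)\sigma(P_\alpha)^{1+\beta}$;
* $\sum_i\sup_{B_\alpha}(a_i^\alpha)^2\le\min_{P_\alpha}|b|^2+\eta$.

Choose smooth functions $0\le\chi_\alpha\le1$ with disjoint supports, each contained in the part $\{|t|<1/2\}$ of the interior of $B_\alpha$. Choose them so that $\chi=1-\sum\chi_\alpha$ satisfies $\sigma(\partial\mathcal X\cap\operatorname{supp}\chi)\le2\eta'$.

With $\mu_n$ from Lemma 3.3, put

$$n_\alpha=\lfloor(1-\eta)N\xi(P_\alpha)\rfloor,\qquad e_N^\alpha=\mathcal T_\alpha^{-1}\big(\chi_\alpha(w_0-\mu_{n_\alpha})\big).$$

Then $e^\alpha_N$ is $\chi_\alpha w(\rho)$ minus a measure on at most $n_\alpha$ points of $B_\alpha\cap\mathcal X$. Let $T_N'$ be the union of these points. For each $i$ there is a measure $\mu_{i,N}$ on $T_N'$ with

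$$v_i-\mu_{i,N}=\sum_\alpha a_i^\alpha e_N^\alpha+u_i,\qquad u_i=\chi v_i+\sum_\alpha\chi_\alpha r_i^\alpha .$$

By Lemma 3.2, $\mathcal C(u_i)\le C\eta'^\beta$. We now fix $\eta'$ so small that, for large $N$, each $u_i$ can be approximated with $\eta N/m$ further atoms and squared error at most $\eta N^{-\beta}$.

The sequences $N^{\beta/2}e_N^\alpha$ tend weakly to zero and have disjoint supports. Lemmas 3.1 and 3.3 give

$$\limsup N^\beta\sum_i\Big\|\sum_\alpha a_i^\alpha e_N^\alpha\Big\|^2\le(1+C\eta)\,\kappa\sum_\alpha\big(\min_{P_\alpha}|b|^2+\eta\big)\,\sigma(P_\alpha)^{1+\beta}\xi(P_\alpha)^{-\beta}.$$

By Jensen's inequality, $\sigma(P_\alpha)^{1+\beta}\xi(P_\alpha)^{-\beta}\le\int_{P_\alpha}p^{-\beta}d\sigma$. The right-hand side is thus at most $(1+C\eta)\kappa\int(|b|^2+\eta)p^{-\beta}d\sigma$. By (2.2), this gives (3.3) up to an error that vanishes with $\eta$.

Finally, complete the points chosen in each $B_\alpha$ to $n_\alpha$ points. Add points distributed according to the restriction of $(1-\eta)\xi$ to the complement of the patches, and fill up to $N$ points arbitrarily. The loss does not increase, and $\xi_N$ is eventually within $C\eta$ of $\xi$. ∎

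### 3.2. General optimality criteria

Let $\Phi$ be a function on positive definite matrices that is monotone in the Loewner ordering and differentiable at $D_\infty$. Its gradient $G$ at $D_\infty$ is nonnegative definite. Designs with singular $M(T)$ are given the value $+\infty$. Define

$$\varphi(x)=b(x)^TD_\infty GD_\infty b(x),\qquad J=\int\varphi^{(d-1)/d}\,d\sigma .$$

We call $N$-point designs $T_N$ *asymptotically optimal* if $\Phi(D(T_N))$ exceeds the infimum over all $N$-point designs by $o(N^{-\beta})$.

**Theorem 3.2.** *The integral $J$ is finite, and*

$$\lim_{N\to\infty}N^{1/(d-1)}\Big(\inf_{\#T=N}\Phi(D(T))-\Phi(D_\infty)\Big)=\kappa\,J^{d/(d-1)}. \tag{3.4}$$

*If $\varphi\not\equiv0$, then for every asymptotically optimal sequence $\xi_N$ converges weakly to the probability measure*

$$\xi^*(dx)=J^{-1}\varphi(x)^{(d-1)/d}\,\sigma(dx) \tag{3.5}$$

*on $\partial\mathcal X$.*

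*Proof.* Lemma 3.2(b) with $\chi=1$ provides $n$-point designs $T_n^0$ with $L(T_n^0)=O(n^{-\beta})$. By Theorem 3.1(a), a weak limit point $\xi^0$ of their empirical measures has $I(\xi^0)<\infty$.

For any probability measure $\xi$, Hölder's inequality gives

$$J\le\Big(\int\varphi p^{-\beta}d\sigma\Big)^{(d-1)/d}\Big(\int p\,d\sigma\Big)^{1/d}\le\Big(\int\varphi p^{-\beta}d\sigma\Big)^{(d-1)/d}. \tag{3.6}$$

Taking $\xi=\xi^0$ shows that $J<\infty$. If $J>0$, equality holds throughout (3.6) exactly when $\xi=\xi^*$.

Since $D(T)=D_\infty+D_\infty L(T)D_\infty+O(\|L(T)\|^2)$, designs with $L(T)=O(N^{-\beta})$ satisfy

$$\Phi(D(T))-\Phi(D_\infty)=\operatorname{tr}\big(D_\infty GD_\infty L(T)\big)+o(N^{-\beta}). \tag{3.7}$$

For the upper bound in (3.4), apply Theorem 3.1(b) and (3.7) to $(1-\eta)\xi^*+\eta\xi^0$ and let $\eta\to0$. If $J=0$, use $\xi^0$ alone.

For the lower bound, take any designs $T_N$. Pass to a subsequence along which $\xi_N\to\xi$ and $N^\beta(\Phi(D(T_N))-\Phi(D_\infty))\to A\in[0,\infty]$. Adding the points of $T^0_{\lfloor\eta N\rfloor}$ does not increase $\Phi$ and makes (3.7) applicable. Along a further subsequence, it changes $p$ to $p+p_\eta$, with $p_\eta\ge0$ and $\int p_\eta\,d\sigma\le\eta$.

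Write $D_\infty GD_\infty$ as a sum of matrices $cc^T$. Theorem 3.1(a) then gives $A\ge\kappa\int\varphi\,(p+p_\eta)^{-\beta}d\sigma$. Let $\eta=2^{-k}\to0$. By Fatou's lemma and (3.6),

$$A\ge\kappa\int\varphi p^{-\beta}d\sigma\ge\kappa J^{d/(d-1)} .$$

This proves (3.4). For asymptotically optimal designs both inequalities are equalities, so every weak limit point of $\xi_N$ is $\xi^*$ when $J>0$. ∎

### 3.3. $D$-optimality, $c$-optimality and universal optimality

For $\Phi(D)=\ln\det D$ we have $\varphi=b^TD_\infty b$. For $\Phi(D)=c^TDc$ we have $\varphi=(c^TD_\infty b)^2$.

**Corollary 3.1.** *A probability measure minimizing $\Lambda(\xi)$ in the Loewner ordering exists if and only if the functions $b_1,\dots,b_m$ span a space of dimension at most one.*

*Proof.* If all components of $b$ are multiples of one function, the functionals $c^T\Lambda(\xi)c$ are multiples of one functional, which has a minimizer by (3.6).

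Conversely, suppose that a common minimizer exists and that $g,g'$ are linearly independent combinations of the $b_i$. By the equality case of (3.6), the functions $g^2$, $g'^2$ and $(g+g')^2$ are proportional. Then $gg'$ is a multiple of $g^2$, and $g'$ vanishes where $g$ does. So $g'$ is a multiple of $g$, a contradiction. ∎

### 3.4. Space-filling designs

By Theorem 3.1(a), designs whose limit puts no mass on the boundary have $N^\beta c^TL(T_N)c\to\infty$ whenever $c^Tb\not\equiv0$. For regular grids and maximin distance designs, the loss is larger by a power of $N$.

**Proposition 3.1.** *Let $c^Tb\not\equiv0$, and let the points of $T_N$ have mutual distances at least $C^{-1}N^{-1/d}$. Then $\liminf N^{1/d}\,c^TL(T_N)c>0$. Moreover, $c^Tv$ is not a finite signed measure.*

The proof is in the Appendix.

**Remark 3.1.** The lower bounds in Theorem 3.2 apply to every linear unbiased estimator, including ordinary least squares. The sufficient condition for universal optimality in Theorem 3.3 of Dette, Pepelyshev and Zhigljavsky (2013) says that $\mathcal K(f\xi)$ is a nonsingular matrix times $f$. It makes $v$ a vector of measures, so by Proposition 3.1 it cannot hold in the present setting unless $b\equiv0$.

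## 4. Optimal designs for specific kernels and models

### 4.1. Nonvanishing of the boundary coefficient

We write $b_g$ for the boundary coefficient of a single regression function $g$.

**Theorem 4.1.**

(a) *If $\partial\mathcal X$ is smooth and $K$ is stationary, then $b_g\not\equiv0$ for every nonzero affine function $g$.*

(b) *For every admissible $\mathcal X$ and $K$, each element of $C_c^\infty(\mathcal S)$ equals $b_g$ for some smooth $g$. Hence the functions $g$ with $b_g\equiv0$ form a subspace of infinite codimension.*

*Proof.* (a) Let $\mathcal Ku=g$ on $\mathcal X$ with $u\in V$, and suppose that $b_g\equiv0$. Then $a$ is divisible by $\rho$ in (2.3), so $u\in H^{-s+1}$ and $\partial_1u\in V$. By stationarity, $\mathcal K\partial_1u$ equals the constant $\partial_1g$ on $\mathcal X$. Therefore

$$\|\partial_1u\|^2=\partial_1g\cdot\langle\partial_1u,1\rangle=0 .$$

As $u$ has compact support, $u=0$, and hence $g=0$.

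(b) Extend the given function to a smooth function $a$ supported near a compact part of $\mathcal S$. By the transmission property, stated as (G1) in the Appendix, $g=\mathcal K(a\,w(\rho))$ is smooth on $\mathcal X$ up to the boundary. Its boundary coefficient is $a|_{\mathcal S}$. ∎

Suppose that the boundary is smooth, the kernel is stationary and the model contains an intercept. Then $\varphi\not\equiv0$ whenever $G$ is positive definite. In particular, $D$-optimal and $A$-optimal designs concentrate on the boundary. If the model also contains a linear term, Corollary 3.1 shows that no limiting design is universally optimal.

### 4.2. Polynomial regression on a ball

**Theorem 4.2.** *Let $\mathcal X$ be the unit ball, and let $K$ be stationary and isotropic.*

(a) *For full polynomial regression of any degree, asymptotically $D$-optimal designs converge to the uniform distribution on the unit sphere.*

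(b) *In the model $\theta_0+\theta_1x_1+\dots+\theta_dx_d$, asymptotically optimal designs for $\theta_1$ converge to the distribution on the sphere with density proportional to $|x_1|^{2(d-1)/d}$.*

*Proof.* The map $g\mapsto b_g$ and the inner product defined by $M_\infty$ are compatible with orthogonal transformations of $\mathbb R^d$.

In (a), $\varphi=\sum_kb_{g_k}^2$ for any orthonormal basis $(g_k)$ of the model space. So $\varphi$ is rotation invariant, hence constant. It is positive by Theorem 4.1(a).

In (b), reflections show that $M_\infty$ is diagonal, so $\varphi$ is proportional to $b_{x_1}^2$. By equivariance, $b_{x_1}$ is a multiple of $x_1$, and the multiple is nonzero by Theorem 4.1(a). Both claims now follow from (3.5). ∎

These limits do not depend on the range or the smoothness of the field. On the disc, the density in (b) is $|\cos\vartheta|/4$ in the polar angle $\vartheta$.

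### 4.3. Ellipsoids and power kernels

The next result rests on a multivariate version of the generalized arcsine law.

**Theorem 4.3.** *Let $\mathcal X=\{x:x^TAx\le1\}$ with $A$ positive definite. Let $f=1$ and $K(x,x')=\gamma-|x-x'|^{2\nu}$ as in Section 2.1. Then asymptotically optimal designs converge to the distribution on $\partial\mathcal X$ with density proportional to*

$$|Ax|^{-(2\nu+d)(d-1)/d}.$$

*Proof.* Let $u=w(1-x^TAx)\in V$. For a unit vector $e$, the image of $u$ under $x\mapsto e^Tx$ is a multiple of

$$(R^2-t^2)_+^{-\nu-1/2}/\Gamma(\tfrac12-\nu),\qquad R^2=e^TA^{-1}e .$$

This is an elementary integration when $\operatorname{Re}s<1$, and it follows in general by analytic continuation.

The convolution of this distribution with $|t|^{2\nu}$ is constant on $(-R,R)$. For $-\frac12<\nu<0$ this is the classical identity for the generalized arcsine law [Dette, Pepelyshev and Zhigljavsky (2013), Lemma 4.2 with $n=0$]. It extends to $\nu>-\frac12$ by analyticity.

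Now $|x|^{2\nu}$ is a constant multiple of the average of $|e^Tx|^{2\nu}$ over $e$, and $|e^Tx|<R$ for $x\in\Omega$. Hence $\mathcal Ku$ is constant on $\mathcal X$. The constant is nonzero because $u\ne0$, so $v$ is a multiple of $u$. Since $1-x^TAx\sim2|Ax|\rho$ at the boundary, $b$ is proportional to $|Ax|^{-s}$. Apply (3.5). ∎

The Gaussian curvature of the ellipsoid is proportional to $|Ax|^{-(d+1)}$. For an ellipse and a linear variogram ($d=2$, $\nu=1/2$), the optimal density is therefore proportional to the square root of the curvature.

## 5. Conclusions

For Matérn-type errors in dimension $d\ge2$, the exact design problem has a convex limit that involves only the boundary. The regression functions and the kernel enter through the Wiener–Hopf equation (2.1), which is linear and does not involve the design. Once its boundary coefficient is known, (3.5) gives the optimal limiting design for every monotone differentiable criterion. The designs built in the proof consist of a thin graded layer along the boundary and a sparse grid in the interior.

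Several questions remain open. We have characterized $\kappa(s,d)$ but have not evaluated it; its value does not affect the limiting design. For regions with corners, Theorems 3.1 and 3.2 hold, but we have proved $b\not\equiv0$ only in the generic sense of Theorem 4.1(b), not for each polynomial model. When $\varphi\equiv0$, we show only that the excess variance is $o(N^{-1/(d-1)})$. Models with a nugget effect are not covered.

## Appendix: Some technical details

### Proof of Lemma 2.1

We use the following results of Grubb (2015, Proposition 1, Theorem 2 and Section 4). For a bounded smooth domain $\Omega'$ there is a decreasing scale of spaces $H^{-s(q)}$, $q\ge-s$. It starts with the distributions in $H^{-s}$ supported in $\overline{\Omega'}$. Its intersection $\mathcal E_{-s}$ is spanned by the distributions obtained by applying $k=\lceil s\rceil$ first-order differential operators to smooth multiples of $\rho_+^{k-s}$.

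**(G1)** After restriction to $\Omega'$, a classical operator of order $m'$ and type $-s$ maps $H^{-s(q)}$ into $H^{q-m'}(\Omega')$, and it maps $\mathcal E_{-s}$ into $C^\infty(\overline{\Omega'})$.

**(G2)** Suppose that such an operator $P$ is also elliptic with factorization index $-s$. If $u\in H^{-s(-s)}$ and $Pu|_{\Omega'}\in H^{q-m'}(\Omega')$, then $u\in H^{-s(q)}$.

The parity condition in (K1) implies that $\mathcal K$, and its commutators $[\mathcal K,\chi]$ with smooth functions, are of type $-s$. The symbol $|\omega|^{-2s}$ has factorization index $-s$.

Smoothness of $v$ in $\Omega$ follows from (2.1) and ellipticity. Given $x_0\in\mathcal S$, choose a smooth domain $\Omega'$ that agrees with $\Omega$ in a ball $B$ around $x_0$. Suppose that $\chi v\in H^{-s(q)}$ for all $\chi\in C_c^\infty(B)$; this is true for $q=-s$. Take $\chi'\in C_c^\infty(B)$ equal to one near $\operatorname{supp}\chi$. On $\Omega'$,

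$$\mathcal K(\chi v)=\chi f-\chi\mathcal K((1-\chi')v)+[\mathcal K,\chi](\chi'v).$$

The first two terms are smooth. The commutator has order $-2s-1$, so the third term lies in $H^{q+2s+1}(\Omega')$ by (G1). By (G2), $\chi v\in H^{-s(q+1)}$. Induction gives $\chi v\in\mathcal E_{-s}$.

By the product rule, near $x_0$ an element of $\mathcal E_{-s}$ has the form $\sum_{j=0}^ka_jw^{(-j)}(\rho)$. Here the $a_j$ are smooth, and $w^{(-j)}$ is the $j$th primitive of $w$ supported in $[0,\infty)$. The terms with $j\ge1$ lie locally in $H^{-s+\tau}$ for $\tau<3/2$. ∎

### Proof of Lemma 3.1

We use the microlocal defect measures of Tartar (1990) and Gérard (1991). Along a subsequence there is a finite positive measure $\tilde{\mathfrak m}$ on $\mathcal X\times S^{d-1}$ with the following property: for every classical operator $P$ of order $-2s$, $\langle e_N,Pe_N\rangle$ converges to the $\tilde{\mathfrak m}$-integral of the principal symbol of $P$.

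Taking $P=\chi\mathcal K\chi$ gives (a), with $\mathfrak m$ the first marginal of $\tilde{\mathfrak m}$. Part (b) holds because $K$ is smooth off the diagonal.

For (c), the form $\ell^d\|\mathcal Te\|^2$ is given, on the common support, by an operator with principal symbol

$$\ell^{d+2s}\,|\det D\Psi|^{-1}\,|D\Psi^T\omega|^{-2s}.$$

Since $\ell^{-1}D\Psi$ tends uniformly to an isometry, this symbol equals $(1+o_\ell(1))|\omega|^{-2s}$. ∎

### Approximation by atoms

The next lemma holds for both $\mathcal X$ and $Z_+$. We write $A^\delta$ for the $\delta$-neighborhood of a set $A$ and $|A|$ for its volume.

**Lemma A.1.**

(a) *For $A\subset\mathcal X$ and $0<\delta\le1$, there is a set $T\subset\mathcal X$ of at most $C\delta^{-d}|A^\delta|$ points such that $\|g\|_{L^2(A)}\le C\delta^s\|g\|_{H^s}$ for all $g\in H^s$ vanishing on $T$. Consequently, every $r\in L^2(A)$ is within $C\delta^s\|r\|_{L^2}$ of a measure on $T$.*

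(b) *Let $h>0$ be small and $0<\lambda\le1$. Let $r\in L^2$ be supported in a compact set $S\subset\mathcal X$, with*

$$\|r\|_{L^2(\rho\ge t)}\le B(h+t)^{1/2-s}\quad\text{for all }t\ge0. \tag{A.1}$$

*Then $r$ is within $CB\lambda^sh^{1/2}$ of a measure with at most $\lambda^{-d}h^{1-d}\alpha_S(h)$ atoms in $\mathcal X$. Here $\alpha_S(h)\le C$ and $\limsup_{h\to0}\alpha_S(h)\le C\sigma(S\cap\partial\mathcal X)$.*

*Proof.* (a) This is the usual estimate for functions with scattered zeros [Narcowich, Ward and Wendland (2005)]. Consider the cubes of a grid of mesh $\delta$ that meet $A$. By the cone property, within distance $C\delta$ of each cube there is a ball of radius $\delta/C$ contained in $\mathcal X$. Place in this ball a scaled copy of a fixed set that is unisolvent for polynomials of degree less than $s$.

Let $Q$ be a cube of side $C\delta$ containing the grid cube and these points. The Bramble–Hilbert lemma of real order [Dupont and Scott (1980)] and the Sobolev embedding give $\|g\|_{L^2(Q)}\le C\delta^s|g|_{H^s(Q)}$. The cubes $Q$ have bounded overlap, so these estimates can be summed. The last assertion follows by duality.

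(b) Since $2s>d\ge2$, we can choose $\vartheta$ with $1/d<\vartheta<1-1/(2s)$. Let $A_0=S\cap\{\rho<h\}$ and $A_j=S\cap\{2^{j-1}h\le\rho<2^jh\}$. Apply (a) to each nonempty $A_j$, with $\delta_j=\lambda2^{\vartheta j}h$. The total error is at most

$$CB\sum_j\delta_j^s(2^jh)^{1/2-s}=CB\lambda^sh^{1/2}\sum_j2^{j(\vartheta s+1/2-s)},$$

and the series converges. The number of atoms is at most $\lambda^{-d}h^{1-d}\alpha_S(h)$, where

$$\alpha_S(h)=C\sum_j2^{j(1-\vartheta d)}\,\frac{|A_j^{2^jh}|}{2^jh}.$$

The boundary is Lipschitz, so the quotients are uniformly bounded. For fixed $j$, their upper limit as $h\to0$ is at most $C\sigma(S\cap\partial\mathcal X)$. Dominated convergence completes the proof. ∎

**Lemma A.2.** *Each $u=v_i$ satisfies, for $R\ge1$ and $t>0$,*

$$\int_{R\le|\omega|\le2R}|\hat u|^2d\omega\le CR^{2s-1},\qquad\|u\|_{L^2(\rho\ge t)}\le Ct^{1/2-s}. \tag{A.2}$$

*The same bounds hold for $u=w_0$ on $Z$.*

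*Proof.* For $w_0$ the bounds follow from homogeneity. Let $u=v_i$.

*First bound.* Each boundary point has a ball $B$ around it and an open cone of directions $e$ with the following property: a segment in $B$ that starts in $\mathcal X$ and has direction $e$ stays in $\mathcal X$. Let $\zeta\in C_c^\infty(B)$ be nonnegative and equal to one on a smaller concentric ball $B'$. The flow $F_t$ of the vector field $X=\zeta\,e\cdot\nabla$ maps $\mathcal X$ into itself for $t\ge0$. Thus $\langle u_t,g\rangle=\langle u,g\circ F_t\rangle$ defines $u_t\in V$, and

$$\|u_t-u\|^2=\|u_t\|^2-\|u\|^2-2\langle u,f_i\circ F_t-f_i\rangle .$$

The last term is $O(t)$. For smooth $u$, the derivative of $\|u_t\|^2$ is $\langle u_t,(X\mathcal K+\mathcal KX^*)u_t\rangle$. This operator has order $-2s$, because $X^*+X$ has order zero. Hence $\|u_t\|^2-\|u\|^2\le Ct\|u\|^2$ for $0\le t\le1$, and by density this holds for all $u\in V$.

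It follows that $\|u_t-u\|^2\le Ct$. For $\chi\in C_c^\infty(B')$ and small $t$ the flow acts on $\chi u$ as a translation, so

$$\int|e^{it\,e\cdot\omega}-1|^2\,|\widehat{\chi u}|^2(1+|\omega|^2)^{-s}d\omega\le Ct .$$

Sum over $d$ linearly independent directions $e$ and average over $t\in[0,C/R]$. This gives the first bound for $\chi u$. Since $u$ is smooth in $\Omega$, a partition of unity gives it for $u$. It says that $u$ belongs to the Besov space $B^{1/2-s}_{2,\infty}$.

*Second bound.* Let $\zeta_0\in C_c^\infty$ equal one near $\mathcal X$, and put $U=\zeta_0(\mathcal Ku-f_i)$. Then $U\in B^{s+1/2}_{2,\infty}$ and $U=0$ on $\mathcal X$. If $P$ is a properly supported parametrix of $\mathcal K$, then $u-PU$ is smooth near $\mathcal X$.

Let $\psi$ be smooth and supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\lceil2s\rceil$. Write $\psi_t=t^{-d}\psi(\cdot/t)$ and $U'=U-\psi_{t/2}*U$. The Besov bound gives

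$$\|\psi_{t/2}*U\|_{H^{2s}}\le Ct^{1/2-s},\qquad\|U'\|_{L^2}\le Ct^{s+1/2}.$$

Moreover, $U'=0$ on $\{\rho>t/2\}$. The operator $P$ has order $2s$, and its kernel is bounded by $C|x-x'|^{-d-2s}$ off the diagonal. Young's inequality gives $\|PU'\|_{L^2(\rho\ge t)}\le Ct^{-2s}\|U'\|_{L^2}$. The second bound follows. ∎

### Proof of Lemma 3.2

(a) We may assume that $\tau\le s$. Take $T$ from Lemma A.1(a) with $A=\mathcal X$, and let $g$ vanish on $T$. Let $\tilde g$ be the extension of $g|_\Omega$ by an operator that is bounded on both $L^2$ and $H^s$. Interpolation gives $\|\tilde g\|_{H^{s-\tau}}\le C\delta^\tau\|g\|_{H^s}$.

Since $\langle u,g\rangle=\langle u,\tilde g\rangle$, duality gives $E_n(u)\le Cn^{-2\tau/d}$. Finally, $2\tau/d>2/d\ge\beta$.

(b) Let $u=v_i$ or $u=w_0$. Choose a finite smooth partition of unity $(\chi_k)$ and smooth probability densities $\psi^k$ supported in the unit ball, such that $\psi_h^k*(\chi_ku)$ is supported in $\mathcal X$ (respectively $Z_+$) for small $h$. This is possible by the cone property. Put

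$$r_h=\sum_k\psi^k_h*(\chi_ku),\qquad e_h=u-r_h .$$

The transforms $\hat\psi^k$ decay rapidly, and $|1-\hat\psi^k(h\omega)|\le C\min(1,h|\omega|)$. Summing the first bound in (A.2) over dyadic $R$ gives

$$\|e_h\|_{H^{-s}}^2\le Ch,\qquad\|e_h\|_{H^{-s-1}}^2\le Ch^2,\qquad\|r_h\|_{L^2}\le Ch^{1/2-s}.$$

Thus $h^{-1/2}e_h\to0$ weakly. By Lemma 3.1(a), $\limsup h^{-1}\|\chi e_h\|^2\le C$, with $C$ independent of $\chi$.

The bound on $\|r_h\|_{L^2}$ and the second bound in (A.2) show that $\chi r_h$ satisfies (A.1), with $B$ independent of $\chi$ and $h$. Apply Lemma A.1(b) with $\lambda=1$. For small $h$, we can therefore approximate $\chi u$ with squared error at most $Ch$, using

$$\big(C\sigma(\partial\mathcal X\cap\operatorname{supp}\chi)+o(1)\big)h^{1-d}$$

atoms. This is the assertion. ∎

### Test functions

Choose $\zeta_1\ge0$ in $C_c^\infty((0,1)^{d-1})$ with integral one, and $\zeta_2\in C_c^\infty(-\frac12,\frac12)$ with $\langle w,\zeta_2\rangle=1$. Divide the unit cell into $q^{d-1}$ cubes of side $1/q$, and select at least half of them, with lower corners $y_j$. Put

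$$g_q(y,t)=\sum_j\zeta_1(q(y-y_j))\,\zeta_2(qt).$$

Scaling, and interpolation between integer orders, give

$$\|g_q\|_{H^\tau}\le Cq^{\tau-1/2}\quad(\tau\ge0),\qquad\langle a\,w,g_q\rangle\ge q^{s-1}\big(\tfrac12\min a-O(q^{-1})\big) \tag{A.3}$$

for every fixed smooth $a>0$.

### Proof of Lemma 3.3

Let $\kappa=\liminf n^\beta E_n(w_0)$. It is finite by Lemma 3.2(b).

*Positivity.* Given a measure $\mu$ with $n$ atoms, take $q=\lceil(2n)^\beta\rceil$. At least half of the open columns over the cubes contain no atom; select these. Then $\langle\mu,g_q\rangle=0$, and (A.3) gives

$$\|w_0-\mu\|^2\ge\langle w_0,g_q\rangle^2/\|g_q\|_{H^s}^2\ge C^{-1}q^{-1}.$$

Hence $\kappa>0$.

*Removing low frequencies.* Take nearly optimal sets of atoms along a subsequence that attains the lower limit. Add $o(n)$ points as in (W) and optimize the weights. We obtain, along a subsequence, measures $\mu_n$ with at most $n$ atoms such that $e_n=w_0-\mu_n$ satisfies

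$$n^\beta\|e_n\|^2\to\kappa,\qquad n^{\beta/2}e_n\to0\ \text{weakly}. \tag{A.4}$$

Let $\psi_0,\dots,\psi_{\lceil s\rceil-1}\in C_c^\infty(\frac12,1)$ be biorthogonal to $1,t,\dots,t^{\lceil s\rceil-1}$. Put

$$z_n(t)=\sum_i\langle e_n,t^i\rangle\psi_i(t),\qquad e_n'=e_n-z_n .$$

By (A.4), $n^{\beta/2}z_n\to0$ uniformly. The Fourier transform of $e_n'$ at tangential frequency zero vanishes to order $\lceil s\rceil$ at $\omega_d=0$.

Let $[\,\cdot\,]$ denote the norm obtained by replacing the weight $(1+|\omega|^2)^{-s}$ by $|\omega|^{-2s}$. The ratio of the two weights tends to one at infinity. On bounded sets of frequencies, the transform of $n^{\beta/2}e_n'$ and its $\omega_d$-derivatives tend uniformly to zero, by weak convergence and compact support. Together with the zero of order $\lceil s\rceil$, this gives

$$n^\beta[e_n']^2\to\kappa .$$

*Replication.* Fix $n$, and let $k$ be a large integer. The map $x\mapsto kx$ is well defined on $Z$, and the homogeneity of $w$ gives

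$$w_0-k^s\mu_n(k\,\cdot)=k^se_n'(k\,\cdot)+r_k,\qquad r_k=(\chi_*(t)-\chi_*(kt))w(t)+k^sz_n(kt).$$

The measure $k^s\mu_n(k\,\cdot)$ has at most $k^{d-1}n$ atoms, all in $Z_+$. A change of variables in the Fourier transform gives

$$\|k^se_n'(k\,\cdot)\|\le[k^se_n'(k\,\cdot)]=k^{-1/2}[e_n'].$$

The function $r_k$ is supported in $1/(2k)\le t\le1$ and is bounded by $Ct^{-s}$, uniformly in $n$ and $k$. So it satisfies (A.1) with $h=1/k$. By Lemma A.1(b),

$$E_N(w_0)^{1/2}\le k^{-1/2}\big([e_n']+C\lambda^s\big)\qquad\text{whenever }N\ge k^{d-1}(n+C\lambda^{-d}).$$

For each $N$ take the largest admissible $k$. Then

$$\limsup_{N\to\infty}N^\beta E_N(w_0)\le(n+C\lambda^{-d})^\beta\big([e_n']+C\lambda^s\big)^2 .$$

Now let $\lambda=n^{-\alpha}$ with $\beta/(2s)<\alpha<1/d$, which is possible since $2s>d$ and $\beta\le1$. The right-hand side tends to $\kappa$ along the subsequence. Hence the limit exists. The construction leading to (A.4) can then be carried out for all $n$, which proves the last assertion. ∎

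### Proof of Proposition 3.1

Choose a box on which, after a change of sign, $c^Ta>0$. Let $q=\lceil QN^{1/d}\rceil$ with a large constant $Q$.

By separation, the part $\{|t|\le1/q\}$ of the box contains at most $CN^{(d-1)/d}$ design points, with $C$ independent of $Q\ge1$. For large $Q$, at least half of the $q^{d-1}$ small cubes therefore have no design point in this part of their open columns. Select these, and let $U=g_q\circ\Psi^{-1}$. Then $U$ vanishes on $T_N$.

Use (2.3) with $\tau=1$ and (A.3), absorbing the Jacobian into $a$. For large $N$,

$$\langle c^Tv,U\rangle\ge C^{-1}q^{s-1}-Cq^{s-3/2},\qquad\|U\|_{H^s}^2\le Cq^{2s-1}.$$

By (2.2) and (K2), $c^TL(T_N)c\ge C^{-1}q^{-1}$, which is the first claim.

The functions $U$ are uniformly bounded, while $\langle c^Tv,U\rangle\to\infty$ because $s>1$. Hence $c^Tv$ is not a finite measure. ∎

## References

Buttazzo, G., Santambrogio, F. and Varchon, N. (2006). Asymptotics of an optimal compliance-location problem. *ESAIM Control Optim. Calc. Var.* **12** 752–769.

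Dette, H., Konstantinou, M. and Zhigljavsky, A. (2017). A new approach to optimal designs for correlated observations. *Ann. Statist.* **45** 1579–1608.

Dette, H., Pepelyshev, A. and Zhigljavsky, A. (2013). Optimal design for linear models with correlated observations. *Ann. Statist.* **41** 143–176.

Dette, H., Pepelyshev, A. and Zhigljavsky, A. (2016). Optimal designs in regression with correlated errors. *Ann. Statist.* **44** 113–152.

Dette, H., Pepelyshev, A. and Zhigljavsky, A. (2019). The BLUE in continuous-time regression models with correlated errors. *Ann. Statist.* **47** 1928–1959.

Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* **34** 441–463.

Gérard, P. (1991). Microlocal defect measures. *Comm. Partial Differential Equations* **16** 1761–1794.

Gimperlein, H., Goffeng, M. and Louca, N. (2022). The magnitude and spectral geometry. arXiv:2201.11363.

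Grubb, G. (2015). Fractional Laplacians on domains, a development of Hörmander's theory of $\mu$-transmission pseudodifferential operators. *Adv. Math.* **268** 478–528.

Hangelbroek, T. (2008). Error estimates for thin plate spline approximation in the disk. *Constr. Approx.* **28** 27–59.

Johnson, M. J. (2001). The $L_2$-approximation order of surface spline interpolation. *Math. Comp.* **70** 719–737.

McLean, W. (2000). *Strongly Elliptic Systems and Boundary Integral Equations*. Cambridge Univ. Press.

Meckes, M. W. (2015). Magnitude, diversity, capacities, and dimensions of metric spaces. *Potential Anal.* **42** 549–572.

Narcowich, F. J., Ward, J. D. and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.* **74** 743–763.

Parzen, E. (1961). An approach to time series analysis. *Ann. Math. Statist.* **32** 951–989.

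Pázman, A., Hainy, M. and Müller, W. G. (2022). A convex approach to optimum design of experiments with correlated observations. *Electron. J. Stat.* **16** 5659–5691.

Ritter, K. (2000). *Average-Case Analysis of Numerical Problems*. Springer.

Sacks, J. and Ylvisaker, D. (1966, 1968, 1970). Designs for regression problems with correlated errors, I–III. *Ann. Math. Statist.* **37** 66–89; **39** 49–69; **41** 2057–2074.

Savaré, G. (1998). Regularity results for elliptic equations in Lipschitz domains. *J. Funct. Anal.* **152** 176–201.

Stein, M. L. (1995). Locally lattice sampling designs for isotropic random fields. *Ann. Statist.* **23** 1991–2012.

Tartar, L. (1990). H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. *Proc. Roy. Soc. Edinburgh Sect. A* **115** 193–230.

Ylvisaker, D. (1975). Designs on random fields. In *A Survey of Statistical Design and Linear Models* 593–607. North-Holland.

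Zador, P. L. (1982). Asymptotic quantization error of continuous signals and the quantization dimension. *IEEE Trans. Inform. Theory* **28** 139–149.
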